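# A short proof of convergence for stratified gradient sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leygonie, Carrière, Lacombe and Oudot proved that every cluster point of their Stratified Gradient Sampling algorithm is stationary, and that the algorithm reaches an $(\epsilon,\eta)$-stationary point in $O(1/(\eta\min\{\eta,\epsilon\}))$ iterations. We prove both statements in about a page, using no theorem of nonsmooth analysis. We obtain descent by minimizing a function of one variable, and convergence by fixing a radius and counting the iterations that succeed at that radius or a larger one.

## 1. Known results and what is new

Goldstein [3] showed that the shortest vector in the closed convex hull of all nearby gradients gives a descent step for a Lipschitz function. Gradient sampling [1, 4] approximates this vector from random samples. Stratified Gradient Sampling (SGS), introduced in [7], takes one sample from each nearby smooth piece.

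The main result of [7] has two parts: asymptotic stationarity (Theorem 2 there) and the rate above (Theorem 3 there). The survey [2, §4.2] presents the method following [7], and I know of no other proof of these theorems. All numbering and comments concerning [7] refer to its arXiv text.

**The contribution is a simpler proof of both theorems.** It makes two changes.

1. **Descent without subdifferentials.** The proof in [7] uses Clarke's gradient formula with an exceptional null set to compute the subdifferentials of $f$. It then proves a Hausdorff approximation estimate and applies Lebourg's mean value theorem (Propositions 1, 2 and 3(ii)). Lemma 1 below replaces this chain by the fact that a continuous function on a segment attains its minimum.

2. **One count at a fixed radius.** The proof in [7] follows the radius that the algorithm selects. It needs continuity of the shortest subgradient's norm at radius zero (Proposition 3(i)), a termination argument and two-sided bounds on the selected radius (Lemma 1 there), and an induction with two Lipschitz constants. We fix the radius in advance. Both theorems then follow from a single count, inequality (4).

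The same count gives a quantitative form of the asymptotic theorem, part (C) below, which is not stated in [7].

Several ingredients are known. The constant $(1-\beta)/(2L)$, the idea of bounding the control parameter from below, and the telescoping of function values are in [7]. Passing to one smooth piece by pigeonhole is standard for piecewise smooth functions; see [9] or [8, §4]. That a radius small relative to the model gradient forces success is a trust-region principle; compare [6, Lemma 5.1]. Kong and Lewis [5, §§2–3] use a decrease quadratic in the radius for an idealized method with exact Goldstein subgradients. No result from these works is assumed below.

## 2. Setting and statement

### The function

Let $f:\mathbb R^n\to\mathbb R$ be locally Lipschitz with compact sublevel sets. Suppose that $\mathbb R^n$ has a locally finite partition into smooth submanifolds, called strata. Write $X_i$ for the $n$-dimensional strata, which are open, and $P_i$ for their closures.

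We assume that $f$ is *stratifiably smooth*: each $f|_{X_i}$ extends to a $C^2$ function $f_i$ on a neighborhood of $P_i$. A $C^1$ extension with locally Lipschitz gradient is enough. By continuity, $f=f_i$ on $P_i$.

The other strata are countably many null sets, so $\bigcup X_i$ has full measure. Thus $\bigcup P_i$ is dense. It is also closed, by local finiteness, so the $P_i$ cover $\mathbb R^n$.

Let $\mathcal D$ be any set of full measure on which $f$ is differentiable. The choice in [7] is the set of all points of differentiability.

### Stationarity

We use the definitions of [7]. A point $x$ is *stationary* if, for every $v\in\mathbb R^n$,
$$f^\circ(x;v):=\limsup_{y\to x,\ t\downarrow0}\frac{f(y+tv)-f(y)}t\ \ge\ 0 .$$
The set $\partial_r f(x)$ is the closed convex hull of all limits $\lim_j\nabla f(p_j)$, where $p_j\to p$ and $|p-x|\le r$. The point $x$ is *$(r,\tau)$-stationary* if this set contains a vector of norm at most $\tau$. It is *$r$-stationary* if the set contains $0$.

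### The algorithm

Fix $x_0\in\mathcal D$, $\epsilon>0$, $\eta\ge0$, $C_0>0$ and $\beta,\gamma\in(0,1)$. A control parameter $C$ starts at $C_0$ and is never reset.

At the iterate $x=x_k$, SGS runs through the radii
$$R=\{\epsilon,\gamma\epsilon,\gamma^2\epsilon,\dots\}$$
in decreasing order. At radius $r$ it performs the following *trial*.

1. An oracle returns a point $y_i\in P_i$ with $|y_i-x|\le r$, at least for every $i$ such that $X_i$ meets the open ball $B(x,r)$. Let $g$ be the shortest vector in the convex hull of $\nabla f(x)$ and the vectors $\nabla f_i(y_i)$.
2. If $|g|\le\eta$, **halt** and return $x$.
3. Put $z=x-rg/|g|$. While $f(z)>f(x)-\beta r|g|$ and $r\le C|g|$, replace $C$ by $\gamma C$.
4. **Accept** if
$$f(z)<f(x)-\beta r|g|\qquad\text{and}\qquad r<C|g|. \tag{1}$$
Otherwise **reject** and go to the next radius.

After an acceptance, SGS takes a *step*. It examines $z,z_0,z_1,\dots$, where $z_j$ is drawn from a probability density on $B(z,2^{-j}r)$. The next iterate is the first of these points that lies in $\mathcal D$ and satisfies
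$$f(x_{k+1})\le f(x_k)-\beta r|g|. \tag{2}$$

The oracle's choices are arbitrary. They may be random, adversarial or dependent on the past.

These are Algorithms 2–5 of [7]. We have made explicit two conventions used in the proofs there: the extensions $f_i$ exist near the *closed* pieces, and equality in (1) counts as rejection. The appendix shows that the theorems are false without them.

### The theorem

Let $K$ be the compact set of points within distance $\epsilon$ of $\{f\le f(x_0)\}$. Only finitely many $P_i$ meet $K$. Hence there is $L>0$ such that each $\nabla f_i$ is $L$-Lipschitz on the compact set $P_i\cap K$. Put
$$\Delta=f(x_0)-\min f,\qquad \kappa=\frac{1-\beta}{2L},\qquad c=\min\{C_0,\gamma\kappa\}.$$

**Theorem.** *Almost surely, the following hold.*

**(A)** *If $\eta>0$, SGS halts at an $(\epsilon,\eta)$-stationary point after at most*
$$\frac{\Delta}{\beta\,\eta\,\min\{\epsilon,\gamma c\eta\}}$$
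*steps.*

**(B)** *If $\eta=0$, then either there are finitely many iterates and the last is $\epsilon$-stationary, or the iterates form a bounded infinite sequence whose cluster points are all stationary.*

**(C)** *For every $\eta\ge0$ and $\rho\in R$, all but at most $1+C_0\Delta/(\beta\rho^2)$ iterates are $(\rho,\rho/c)$-stationary.*

Parts (A) and (B) are Theorems 3 and 2 of [7], respectively.

## 3. Proof

Almost surely, all the countably many random points $z_j$ drawn during the run lie in $\mathcal D$. We work on this event, and the rest of the argument is deterministic.

Since $z_j\to z$ and (1) is strict, every acceptance produces a next iterate. By (2), the iterates stay in the compact set $\{f\le f(x_0)\}$, so every trial ball lies in $K$. Each $\nabla f_i(y_i)$ is a limit of gradients of $f$ at points of $X_i$ tending to $y_i$. Therefore, in every trial,
$$g\in\partial_r f(x)\subseteq\partial_\epsilon f(x). \tag{3}$$

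**Lemma 1.** *If a trial has $r\le\kappa|g|$, then $f(x-rg/|g|)<f(x)-\beta r|g|$.*

*Proof.* Put $u=g/|g|$ and
$$\varphi(s)=f(x-su)+\beta|g|s,\qquad 0\le s\le r.$$
We show that no $s<r$ minimizes $\varphi$. Since $\varphi$ attains its minimum, this gives $\varphi(r)<\varphi(0)$, which is the claim.

Fix $s<r$ and put $y=x-su$. Finitely many $P_i$ cover the segment, so one of them contains $x-s_ju$ for a sequence $s_j$ decreasing strictly to $s$. Being closed, this $P_i$ also contains $y$. As $|y-x|<r$, the oracle returned a point $y_i$, and $|y-y_i|<2r$.

Since $g$ is the shortest vector of a convex set containing $\nabla f_i(y_i)$, we have $\langle\nabla f_i(y_i),u\rangle\ge|g|$. Using $f=f_i$ on $P_i$, we get
$$\lim_j\frac{\varphi(s_j)-\varphi(s)}{s_j-s}
=\beta|g|-\langle\nabla f_i(y),u\rangle
<\beta|g|-|g|+2Lr\le0 .$$
So $s$ is not a minimizer. ∎

**Lemma 2.** *Every rejected trial has $|g|\le r/c$.*

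*Proof.* By Lemma 1, $C$ is multiplied by $\gamma$ only when $\kappa|g|<r\le C|g|$, and so only when $C>\kappa$. Hence $C\ge c$ at all times. If $r<c|g|$, then both $r\le\kappa|g|$ and $r<C|g|$, so (1) holds. ∎

**The count.** Fix $\rho\in R$, and let $N_\rho$ be the number of acceptances at radii $r\ge\rho$. Each of them has $|g|>\eta$ and $|g|>r/C\ge\rho/C_0$. The decreases in (2) sum to at most $\Delta$, so
$$N_\rho\ \le\ \frac{\Delta}{\beta\rho\,\max\{\eta,\ \rho/C_0\}}. \tag{4}$$

**Proof of (A).** Let $\rho$ be the largest element of $R$ with $\rho\le c\eta$. Then $\rho\ge\min\{\epsilon,\gamma c\eta\}$. No trial at radius $\rho$ is rejected, since Lemma 2 would give $\eta<|g|\le\rho/c\le\eta$. Thus every iteration halts or accepts at a radius at least $\rho$. By (4), SGS halts after at most $\Delta/(\beta\rho\eta)$ steps. By (3), the returned point is $(\epsilon,\eta)$-stationary. ∎

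**Proof of (C).** At most one iteration halts, and $N_\rho\le C_0\Delta/(\beta\rho^2)$ iterations accept at a radius at least $\rho$. Every other iteration rejects the radius $\rho$. Its iterate is then $(\rho,\rho/c)$-stationary, by Lemma 2 and (3). ∎

**Proof of (B).** If SGS halts, its last iterate is $\epsilon$-stationary by (3). Otherwise there are two cases.

- There is a last iterate $x^*$, at which every radius is rejected. By Lemma 2 and (3), $x^*$ is $(\rho,\rho/c)$-stationary for every $\rho\in R$. It is also $\epsilon$-stationary, because $\partial_\epsilon f(x^*)$ is closed.
- There are infinitely many iterates. They are bounded, as noted above. Let $x^*$ be any cluster point.

In both cases, using (C) in the second,
$$\text{for every }\rho\in R\text{ there is a }(\rho,\rho/c)\text{-stationary point within }\rho\text{ of }x^*. \tag{5}$$

Suppose that $x^*$ is not stationary, so that $f^\circ(x^*;v)<-\tau$ for some unit vector $v$ and some $\tau>0$. By the definition of $f^\circ$, all gradients of $f$ in some open ball $B(x^*,\delta)$ lie in the closed half-space
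$$H=\{w:\langle w,v\rangle\le-\tau\}.$$
Hence $\partial_\rho f(x)\subseteq H$ whenever $|x-x^*|\le\rho<\delta/2$. Every vector in $H$ has norm at least $\tau$. This contradicts (5) for $\rho<\min\{\delta/2,c\tau\}$. ∎

## 4. Two remarks

**Approximate distances.** For persistent homology, [7, §3.3] uses a variant with a constant $a\ge1$. The oracle still returns points within distance $r$, but it need only sample the strata that meet $B(x,r/a)$. The step has length $r/a$, and the required decrease is $\beta r|g|/a$.

The proof of Lemma 1 applies unchanged on the interval $[0,r/a]$. Lemma 2 follows as before, and the right side of (4) is multiplied by $a$. So the theorem holds for this variant with $a\Delta$ in place of $\Delta$.

**Halting when $\eta=0$.** The proof of (B) shows that SGS can reject every radius only at a stationary point. That point cannot lie in any $X_i$: there $f$ is $C^1$, stationarity means $\nabla f(x)=0$, and the first trial halts. Thus, with $\mathcal D=\bigcup X_i$, the finite alternative of (B) always ends with a halt. For the larger set $\mathcal D$ of [7], an endless search at a stationary point can occur, as Example 3 shows.

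## Appendix. Why the statement is read this way

These examples are not used in the proof. They show that the explicit conventions in Section 2, and the wording of (B), are needed for the results of [7] to hold.

**Example 1: ties.** The proof of [7, Lemma 1] assumes that each unsuccessful pass decreases $C$ or $r$. The printed pseudocode can leave both unchanged when equality occurs in (1).

Take $f(x)=x^2$, $x_0=1$, $\epsilon=\beta=1/2$, $C_0=1/4$ and $\eta<1$, with an oracle that returns $x$ itself. The descent test holds and $r=C|g|$. The printed loop therefore repeats forever, although $\partial_\epsilon f(1)=[1,3]$.

Our proof is unchanged if a tied trial is repeated finitely many times before the radius shrinks. It thus covers every run of the printed pseudocode that is not trapped in an endless sequence of ties.

**Example 2: closures.** Definition 2 of [7] asks for an extension near $X_i$. The limit gradients and Lipschitz constants used after it require an extension near $P_i$. With extensions only near $X_i$, both theorems fail.

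Stratify $\mathbb R^2$ by the origin and its complement. For $p=(p_1,p_2)\ne0$ put
$$f(p)=p_2+\frac{2p_1^2}{|p|}+\max\{|p|-2,0\}^3,$$
and put $f(0)=0$. This function is locally Lipschitz, has compact sublevel sets, and is $C^2$ off the origin. For $0<|p|<2$,
$$\frac{\partial f}{\partial p_2}=1-\frac{2p_1^2p_2}{|p|^3}\ \ge\ 1-\frac4{3\sqrt3}\ >\ \frac15 .$$
So the origin is not stationary, and no point with $|p|<1$ is $(1,1/5)$-stationary.

Let $w=(\sqrt{15},1)/4$. For $0<t\le2$,
$$f(tw)=\tfrac{17}8t,\qquad f(-tw)=\tfrac{13}8t,\qquad \nabla f(tw)=\tfrac{17}8w .$$
Take $x_0=w/3$, $\epsilon=1$, $\gamma=1/4$, $C_0=16/17$ and $\eta\le1/5$, with an oracle that returns $x$ itself.

Suppose an iteration starts with $x=hw/3$ and $C|g|=2h$, where $h=4^{-k}$. This holds for $k=0$. Every trial with $r\ge h$ has $f(z)\ge26h/24>17h/24=f(x)$ and is rejected. Only the trial $r=h$ changes $C$, leaving $C|g|=h/2$. The trial $r=h/4$ is then accepted and gives $hw/12$. By induction, $x_k=4^{-k}w/3$, which converges to the nonstationary origin.

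**Example 3: an endless search at a stationary point.** Lemma 1 of [7] asserts that the search over radii always ends. Its proof assumes that a stationary point of differentiability has zero gradient. This can fail on a lower-dimensional stratum. Let
$$f(p)=\min\{p_2,0\}+\max\{p_2-p_1^2,0\}+|p|^2,$$
with the strata cut out by the curves $p_2=0$ and $p_2=p_1^2$. Then $f$ is differentiable at $0$, with gradient $(0,1)$.

Take $x_0=0$, $\eta=0$ and $\epsilon=C_0=1/4$, with any oracle that returns points $y_i\in X_i$. All sampled gradients have positive second coordinate, so $g\ne0$. In the region $0<p_2<p_1^2$ the gradient is $2p$, so $|g|\le2r$. Hence $r>C|g|$, and every trial is rejected. The only iterate is stationary and $\epsilon$-stationary, in agreement with (B).
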